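\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\ldim}{\underline{\dim}_{\mathrm B}\,}
\newcommand{\udim}{\overline{\dim}_{\mathrm B}\,}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The possible Hausdorff and box dimensions of repellers}
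\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A repeller is an isolated compact invariant set on which a smooth map is uniformly expanding. For every $d\geq2$ and every finite $r>1$, we determine which triples $(h,\ell,u)$ occur as the Hausdorff, lower box and upper box dimension of a $C^r$ repeller in a $d$-dimensional manifold. Apart from $(0,0,0)$ and $(d,d,d)$, they are exactly the triples with $0<h\leq \ell\leq u<\min\{d,h+d-1\}$. In particular, the box dimension of a repeller in the plane need not exist. Repellers without a box dimension were previously known only for $d\geq4$. If $h<1$, then our examples are conjugate to a full shift and arbitrarily $C^r$-close to an affine system. We also obtain horseshoes in $\R^3$ without a box dimension. The construction uses two flat perturbations, which make a block of digits visible in the slowly contracted coordinates only when a long run of strong contractions follows it.
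\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Hausdorff, lower box and upper box dimension of a compact set satisfy
\[
\dimH\Lambda\leq\ldim\Lambda\leq\udim\Lambda ,
\]
and in general both inequalities can be strict. A basic problem in the dimension theory of dynamical systems is to decide what further relations hold when $\Lambda$ is a repeller of a smooth expanding map. In particular, one asks whether the box dimension exists, that is, whether the last two numbers agree. We refer to~\cite{ChenPesin} for a survey of the dimension theory of repellers.

For a conformal repeller, the Hausdorff dimension is the root of the pressure equation of Bowen and Ruelle~\cite{Bowen79,Ruelle}, and all three dimensions coincide~\cite{Barreira,Falconer89,GatzourasPeres}. This covers all repellers in dimension one. The three dimensions also coincide for horseshoes on surfaces~\cite{PalisViana,Takens}. The carpets of Bedford and McMullen~\cite{Bedford,McMullen} show that without conformality the Hausdorff dimension can be smaller than the box dimension. The box dimension nevertheless exists for these sets and for many more general carpets and sponges~\cite{Baranski,Kolossvary,LalleyGatzouras}. In the non-linear setting, Li, Pan, Tong and Xu~\cite{LPTX} recently proved a Bowen-type dimension formula for generic surface repellers.

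Negative results are more recent. Jurga~\cite{Jurga} found a compact invariant set of a planar expanding map which has no box dimension, and asked whether a repeller can have this property. Baker, Banaji, Feng, Lai and Xiong~\cite{BBFLX} gave an example on the line generated by bi-Lipschitz maps which are not differentiable. Banaji~\cite{Banaji} then constructed an overlapping self-affine set in $\R^3$ without a box dimension. Its strongly separated lifts answer Jurga's question in every dimension $d\geq4$. This leaves open dimensions two and three. Banaji also posed the problem of describing, for fixed $d$, all triples of dimensions attained by self-affine sets~\cite[Open Problem~1.6]{Banaji}. Our aim is to settle the two remaining cases of the existence problem and to describe all triples for repellers of finite smoothness.

\subsection*{Main contribution}
Let $d\geq2$ and $1<r<\infty$. Theorem~\ref{thm:main} states that the dimension triples of $C^r$ repellers in $d$-dimensional manifolds are $(0,0,0)$, $(d,d,d)$ and the triples $(h,\ell,u)$ with
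\begin{equation}\label{eq:region}
0<h\leq\ell\leq u<\min\{d,\;h+d-1\}.
\end{equation}
Most of the work is in Theorem~\ref{thm:skew}, which realises every such triple with $h<1$ by an explicit iterated function system. The following features of the result deserve mention.
\begin{itemize}
\item The box dimension can fail to exist for a mixing repeller in the plane and for a horseshoe in $\R^3$. By the results quoted above, neither ambient dimension can be lowered.
\item The failure can be large. In the plane, the lower box dimension can be arbitrarily close to $0$ while the upper box dimension equals $1$.
\item It can also occur when all three dimensions are arbitrarily small, and when $\dimH\Lambda=\ldim\Lambda$.
\item No Diophantine property of the parameters is involved.
\end{itemize}
We do not treat $C^\infty$ maps or the original problem for self-affine sets, and our examples with $h\geq1$ are not transitive. Section~\ref{sec:discussion} returns to these limitations.

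\subsubsection*{Structure of paper}
The rest of this section fixes the definitions. Section~\ref{sec:construction} contains the construction and Section~\ref{sec:application} the results on general repellers. Section~\ref{sec:discussion} compares the construction with earlier ones and gives a numerical example. The proofs are in Sections~\ref{sec:proofskew} to~\ref{sec:proofmain}.

\subsection{Box dimensions}
For a non-empty bounded set $E$ in a Euclidean space and $k\in\mathbb Z$, let $N_k(E)$ be the least number of closed axis parallel cubes of side $2^{-k}$ which cover $E$. Then
\[
\ldim E\coloneqq\liminf_{k\to\infty}\frac{\log N_k(E)}{k},\qquad
\udim E\coloneqq\limsup_{k\to\infty}\frac{\log N_k(E)}{k}.
\]
Here and below, logarithms are to base $2$. In a Riemannian manifold one uses balls in place of cubes. We write
\[
\Dim E\coloneqq\big(\dimH E,\ \ldim E,\ \udim E\big)
\]
and use the standard properties of these dimensions from~\cite{FalconerBook}. The notation $A\lesssim B$ means that $A\leq CB$ for a constant $C$ which is independent of the scale and of the words or points involved. We write $A\approx B$ if $A\lesssim B\lesssim A$.

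\subsection{Repellers and iterated function systems}\label{sec:repellers}
Let $M$ be a smooth $d$-dimensional manifold, $U\subseteq M$ open and $T:U\to M$ a $C^r$ map. Non-integer values of $r$ refer to H\"older classes. A non-empty compact set $\Lambda\subset U$ with $T(\Lambda)=\Lambda$ is a \emph{$C^r$ repeller} if
\begin{enumerate}
\item for some Riemannian metric and some $\lambda_0>1$, we have $\|D_zT\,\xi\|\geq\lambda_0\|\xi\|$ for all $z\in\Lambda$ and all tangent vectors $\xi$ at $z$;
\item $\Lambda=\{z: T^nz\in V\text{ for all }n\geq0\}$ for some neighbourhood $V\subseteq U$ of $\Lambda$.
\end{enumerate}
Transitivity is not part of the definition.

Let $\{f_i\}_{i\in\cI}$ be a finite family of contracting $C^r$ diffeomorphisms of $\R^d$ such that the sets $f_i([0,1]^d)$ are pairwise disjoint subsets of $[0,1]^d$. We call this a \emph{separated $C^r$ iterated function system} (IFS). Its attractor $\Lambda=\bigcup_if_i(\Lambda)$ is the image of $\cI^{\mathbb N}$ under the injective map
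\[
\pi(\ii)\coloneqq\lim_{n\to\infty}f_{i_1}\circ\dots\circ f_{i_n}(0).
\]
Let $W$ be the open $\varepsilon$-neighbourhood of $[0,1]^d$. For small $\varepsilon$, the sets $f_i(W)$ are disjoint subsets of $W$. Setting $T=f_i^{-1}$ on $f_i(W)$ makes $\Lambda$ a $C^r$ repeller on which $T$ is conjugate to the full shift.

\section{Skew products with prescribed dimensions}\label{sec:construction}

Throughout this section we fix integers $d\geq2$ and $r\geq2$, put $D\coloneqq d-1$, and fix real numbers with
\begin{equation}\label{eq:data}
0<h<1,\qquad h\leq\ell\leq u<h+D.
\end{equation}
Points of $\R^d$ are written as $(x,y)$ with $x\in\R$ and $y=(y_1,\dots,y_D)\in\R^D$. Let $\ee\coloneqq(1,0,\dots,0)\in\R^D$.

\subsection{The affine system}
For a positive integer $q$ and $s\in[h,u]$, put
\[
\alpha\coloneqq\frac{qD+1}{h},\qquad
\vartheta\coloneqq\frac1{2\alpha},\qquad
\bar\theta(s)\coloneqq\frac{(s-h)\alpha+1}{\alpha-1}.
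\]
As $q\to\infty$, we have $\bar\theta(u)\to u-h<D$. We can therefore fix $q$ such that
\begin{equation}\label{eq:q}
q\geq r,\qquad qD>u,\qquad (q+1)\bar\theta(u)<qD.
\end{equation}
The inequality $\bar\theta(s)<s$ is equivalent to $s<qD$, so $\vartheta<\bar\theta(s)<s$ for all $s\in[h,u]$. Next let
\[
A\coloneqq\Big\lceil\frac{r+1}{h}\Big\rceil,\qquad
B\coloneqq(r+1)(A+1),\qquad
K\coloneqq\frac{qD\,\bar\theta(u)\,B}{qD-(q+1)\bar\theta(u)}.
\]
Finally, fix an integer $R\geq B$ so large that
\begin{equation}\label{eq:R}
2^{-R\vartheta}+2^{-1/2}<1
\qquad\text{and}\qquad
\sum_{e\geq0}\sum_{n\geq1}2^{Kn-\vartheta(e+1+Rn)}\leq1.
\end{equation}

The alphabet is $\cI\coloneqq\cD\cup\{*\}$, where $\cD\coloneqq\{0,\dots,2^q-1\}^D\subset\R^D$. Elements of $\cD$ are called \emph{digits}, $\zero\in\cD$ is the zero vector, and the extra symbol $*$ is called a \emph{star}. The horizontal and vertical contraction ratios are
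\[
a_*\coloneqq2^{-1/h},\quad b_*\coloneqq2^{-R},\qquad
a_p\coloneqq2^{-\alpha},\quad b_p\coloneqq\tfrac12\quad(p\in\cD).
\]
Then $\sum_{i\in\cI}a_i^h=1$, and hence $\sum_{i\in\cI}a_i<1$. We can thus choose numbers $a_*<c_1<c_2<1$ and maps $\varphi_i(x)=a_ix+t_i$ such that $t_*=0$ and the intervals $\varphi_p([0,1])$, $p\in\cD$, are pairwise disjoint subsets of $[c_2,1]$. The self-similar set $X$ generated by $\{\varphi_i\}_{i\in\cI}$ is strongly separated, so $\dimH X=h$. The affine maps
\begin{equation}\label{eq:affine}
(x,y)\mapsto(\varphi_i(x),b_iy),\qquad i\in\cI,
\end{equation}
have the attractor $X\times\{0\}$.

The box dimensions will be governed by the function
\begin{equation}\label{eq:G}
G(s,\theta)\coloneqq\sum_{i\in\cI}a_i^{s-\theta}b_i^{\theta}
=2^{-(s-\theta)/h-R\theta}+2^{(\alpha-1)\theta-(s-h)\alpha-1}.
\end{equation}

\begin{lemma}\label{lem:theta}
Let $s\in[h,u]$. Then $G(s,\vartheta)<1$, and there is a unique $\theta(s)\in(\vartheta,\bar\theta(s))$ with $G(s,\theta(s))=1$. Moreover, $\partial_\theta G(s,\theta(s))>0$, and $\theta(s)$ is increasing in $s$.
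\end{lemma}

\begin{proof}
At $\theta=\vartheta$, the two terms on the right of~\eqref{eq:G} are at most $2^{-R\vartheta}$ and $2^{-1/2}$. At $\theta=\bar\theta(s)$, the second term equals $1$. Hence $G(s,\vartheta)<1<G(s,\bar\theta(s))$ by~\eqref{eq:R}. The remaining claims follow because $G$ is convex in $\theta$ and decreasing in $s$.
\end{proof}

\subsection{The perturbed system and its dimensions}
For $n\geq1$, let $\theta_n\coloneqq\theta(u)$ if $n$ is a factorial and $\theta_n\coloneqq\theta(\ell)$ otherwise. Define
\begin{equation}\label{eq:mn}
m_n\coloneqq\bigg\lfloor\frac{\theta_nBn}{qD-(q+1)\theta_n}\bigg\rfloor,
\qquad
F_n\coloneqq2^{-An}(1+2^{-n}).
\end{equation}
Then $qDm_n\leq Kn$. For integers $m\geq0$,
\begin{equation}\label{eq:mineq}
m\leq m_n\quad\Longleftrightarrow\quad qDm\leq\theta_n\big(Bn+(q+1)m\big).
\end{equation}

Fix smooth functions $\eta,\zeta:\R\to[0,1]$ such that $\eta=1$ on $[c_2,1]$ and $\zeta=1$ on $[-\frac18,\frac18]$, with supports contained in $(c_1,c_1/a_*)$ and $(-\frac14,\frac14)$, respectively. For an integer $n_0\geq4$, put
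\begin{align}
\beta(x)&\coloneqq\sum_{n\geq n_0}F_n\,\eta(a_*^{-n}x),\label{eq:beta}\\
\gamma(t)&\coloneqq\sum_{n\geq n_0}\sum_{j=1}^{m_n}2^{-Bn-(q+1)j}\,
\zeta\big(2^{(A+1)n}(2^{j-1}t-F_n)\big).\label{eq:gamma}
\end{align}
Our IFS consists of the maps
\begin{equation}\label{eq:IFS}
\begin{aligned}
f_*(x,y)&\coloneqq\big(\varphi_*(x),\ 2^{-R}y\big),\\
f_{\zero}(x,y)&\coloneqq\big(\varphi_{\zero}(x),\ \tfrac12y+\beta(x)\ee\big),\\
f_p(x,y)&\coloneqq\big(\varphi_p(x),\ \tfrac12y+\gamma(y_1)p\big),\qquad p\in\cD\setminus\{\zero\}.
\end{aligned}
\end{equation}
The following theorem is proved in Section~\ref{sec:proofskew}.

\begin{theorem}\label{thm:skew}
Assume~\eqref{eq:data}. As $n_0\to\infty$, the maps~\eqref{eq:IFS} converge in the $C^r$ norm to the affine maps~\eqref{eq:affine}. For all sufficiently large $n_0$, they form a separated $C^r$ IFS whose attractor $\Lambda$ satisfies
\[
\dimH\Lambda=h,\qquad\ldim\Lambda=\ell,\qquad\udim\Lambda=u.
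\]
\end{theorem}

\subsubsection*{Main idea of proof}
Digits contract $x$ much more than $y$, while stars do the opposite. Long strings of digits therefore produce many tall, thin cylinders. Each of them contributes the covering number of a scaled copy of $Y$, the projection of $\Lambda$ to the $y$-coordinates. The task is to make the covering numbers of $Y$ oscillate.

The function $\beta$ recognises a run of $n$ stars from the $x$-coordinate, and reports it by moving $y_1$ close to $F_n$. The function $\gamma$ reacts to this signal. It writes up to $m_n$ of the preceding digits into $y$, which creates a large grid in $Y$. In a self-similar set, such a grid would be repeated inside each of its own cells and so would affect all smaller scales. Here the grid appears only if the $n$ stars follow, and they shrink the rest of the set to a size far below the mesh of the grid. The grids can thus be chosen independently at different scales, and repeating them is too inefficient to raise the Hausdorff dimension of $\Lambda$.

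\section{Application to repellers and horseshoes}\label{sec:application}

We first record the restrictions that every repeller obeys.

\begin{prop}\label{prop:necessary}
Let $\Lambda$ be a $C^r$ repeller, $r>1$, in a manifold of dimension $d$.
\begin{enumerate}
\item There is $\kappa\in(0,1)$ such that
\[
\udim\Lambda\leq\min\big\{\kappa^{-1}\dimH\Lambda,\ \dimH\Lambda+(1-\kappa)(d-1)\big\}.
\]
\item If $\udim\Lambda=d$, then $\Lambda$ has positive volume.
\end{enumerate}
\end{prop}

Estimates of this kind are standard, see~\cite{Barreira,BowenRuelle,FengSimon}, and we include a short direct proof in Section~\ref{sec:proofnec}. Our main result is that there are no other restrictions.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $1<r<\infty$. There is a $C^r$ repeller $\Lambda$ in a $d$-dimensional manifold with $\Dim\Lambda=(h,\ell,u)$ if and only if $(h,\ell,u)$ equals $(0,0,0)$, equals $(d,d,d)$, or satisfies
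\[
0<h\leq\ell\leq u<\min\{d,\;h+d-1\}.
\]
In the last case $\Lambda$ can be found in $\R^d$. If in addition $h<1$, then $\Lambda$ can be taken to be the attractor of a separated $C^r$ IFS, and hence mixing.
\end{theorem}

By a \emph{$C^r$ horseshoe} we mean an isolated hyperbolic set of a $C^r$ diffeomorphism between open sets, on which the map is conjugate to a two-sided full shift.

\begin{corollary}\label{cor:horseshoe}
For every finite $r$, there are a mixing $C^r$ repeller in $\R^2$ and a $C^r$ horseshoe in $\R^3$, each of which has pairwise distinct Hausdorff, lower box and upper box dimensions.
\end{corollary}

Theorem~\ref{thm:main} and Corollary~\ref{cor:horseshoe} are proved in Section~\ref{sec:proofmain}.

\section{Discussion and a worked out example}\label{sec:discussion}

The closest earlier examples are those of Jurga~\cite{Jurga} and Banaji~\cite{Banaji}. Jurga's map is linear, and the irregular behaviour is put into the choice of a subshift which is not of finite type. This freedom is not available for a repeller. Banaji uses a full shift and affine maps. There the oscillation comes from overlaps controlled by a Liouville number, three coordinates take part in it, and a fourth is added to separate the cylinders. The resulting sets have lower box dimension greater than $2$. In~\eqref{eq:IFS}, all words are allowed and the $x$-coordinate already separates the cylinders. The irregularity is stored in the functions $\beta$ and $\gamma$.

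Non-constant functions whose derivatives vanish on a fractal go back to Whitney~\cite{Whitney}. Sequences of ever smaller bumps are a familiar source of examples in finite smoothness, notably in the work of Misiurewicz~\cite{Misiurewicz} on measures of maximal entropy.

The counting in Section~\ref{sec:proofskew} is of the kind used for Bara\'nski carpets~\cite{Baranski}. For such a carpet, each of the two orderings of the coordinates gives an equation for the box dimension. If $y$ is the long side, the equation is $G(s,\theta)=1$, where $\theta$ is the dimension of the vertical projection. In our case the other ordering gives the value $h$. For the lower bounds we use the method of types, which was applied to box counting on sponges by Kolossv\'ary~\cite{Kolossvary}: a single dominant type of cylinder carries the whole count. What differs from the affine case is that the projection $Y$ is not self-similar and need not have a box dimension.

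Finite smoothness is essential to the construction. The signal for a run of $n$ stars has size about $2^{-An}$, where $A$ grows with $r$, and the vertical contraction $2^{-Rn}$ of the run must be much smaller still. Thus $R\to\infty$ as $r\to\infty$.

\begin{question}
Does every $C^\infty$ repeller on a surface have a box dimension?
\end{question}

For $h\geq1$, we prove Theorem~\ref{thm:main} by taking the disjoint union of two mixing repellers.

\begin{question}
Is every triple in~\eqref{eq:region} with $h\geq1$ attained by a mixing $C^r$ repeller?
\end{question}

\subsection{A planar system of nine maps}
Let $d=r=2$ and $(h,\ell,u)=(\frac12,\frac12,1)$. For $q=3$ we get $\alpha=8$, $\vartheta=\frac1{16}$ and $\bar\theta(u)=\frac57$, so~\eqref{eq:q} holds. Further, $A=6$, $B=21$ and $K=315$. If $R=5120$, then the double sum in~\eqref{eq:R} equals
\[
\frac1{2^{1/16}-1}\cdot\frac1{31}<1,
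\]
and the first condition in~\eqref{eq:R} clearly holds too. We may take
\[
\varphi_*(x)=\frac x4,\qquad\varphi_p(x)=\frac{x+128+16p}{256}\quad(p=0,\dots,7),
\]
with $c_1=\frac13$ and $c_2=\frac12$. For large $n_0$, the nine maps~\eqref{eq:IFS} generate a $C^2$ repeller $\Lambda\subset[0,1]^2$ with
\[
\dimH\Lambda=\ldim\Lambda=\tfrac12\qquad\text{and}\qquad\udim\Lambda=1 .
\]

\section{Proof of Theorem~\ref{thm:skew}}\label{sec:proofskew}

\subsection{Preliminaries}\label{sec:prelim}
We begin with regularity. The $n$-th term of~\eqref{eq:beta} has $C^r$ norm
\[
\lesssim2^{-An}2^{rn/h}\leq2^{-n}.
\]
Since $q\geq r$ and $B=(r+1)(A+1)$, the $(n,j)$-th term of~\eqref{eq:gamma} has $C^r$ norm
\[
\lesssim2^{-Bn-(q+1)j}\,2^{r((A+1)n+j)}\leq2^{-n-j}.
\]
The implied constants do not depend on $n_0$. Hence $\beta$ and $\gamma$ are non-negative $C^r$ functions of norm $O(2^{-n_0})$, and both vanish at $0$. This proves the convergence claimed in the theorem.

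The affine maps~\eqref{eq:affine} are invertible contractions which do not depend on $n_0$. For all large $n_0$, each $f_i$ is therefore a contracting $C^r$ diffeomorphism of $\R^d$, and
\begin{equation}\label{eq:small}
\beta\leq\tfrac12,\qquad 2^q\gamma(t)\leq\tfrac14|t|\quad\text{for all }t\in\R.
\end{equation}
Fix such an $n_0$. By~\eqref{eq:small}, each $f_i$ maps $[0,1]^d$ into itself. The images are disjoint because their projections to the $x$-axis are disjoint. So~\eqref{eq:IFS} is a separated $C^r$ IFS.

Write $\pi(\ii)=(x(\ii),y(\ii))$ and $Y\coloneqq\{y(\ii):\ii\in\cI^{\mathbb N}\}\subseteq[0,1]^D$. The map $\ii\mapsto x(\ii)$ is the coding map of $X$. For a finite word $v=v_1\dots v_t$, let $\varphi_v\coloneqq\varphi_{v_1}\circ\dots\circ\varphi_{v_t}$, and let $a_v$ and $b_v$ be the products of the corresponding ratios. The \emph{level} of $v$ is the integer
\[
\tau(v)\coloneqq-\log b_v=\#\{\text{digits in }v\}+R\cdot\#\{\text{stars in }v\}.
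\]

\begin{lemma}\label{lem:values}
\begin{enumerate}
\item If $\ii$ begins with $n\geq n_0$ stars followed by a digit, then $\beta(x(\ii))=F_n$. For all other $\ii$, we have $\beta(x(\ii))=0$.
\item Let $n\geq n_0$ and $e\geq0$ be integers, and suppose that $0\leq2^et-F_n\leq2^{1-Bn}$. Then $\gamma(t)=2^{-Bn-(q+1)(e+1)}$ if $e+1\leq m_n$, and $\gamma(t)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals $a_*^n(c_1,c_1/a_*)$, $n\geq0$, are pairwise disjoint, and the $n$-th term of~\eqref{eq:beta} is supported in the $n$-th of them. If $\ii$ begins with $n\geq0$ stars followed by a digit, then $x(\ii)\in a_*^n[c_2,1]$. If $\ii$ consists of stars only, then $x(\ii)=0$. This proves~(1).

For $n\geq1$ and $e\geq0$, let
\[
I(n,e)\coloneqq\{t:|2^et-F_n|<2^{-(A+1)n-2}\}.
\]
Every $t\in I(n,e)$ has the form $2^{-e-An}(1+\xi)$ with $\xi\in2^{-n}(\frac34,\frac54)\subset(0,1)$. Thus $t$ determines $e+An$ and $\xi$, and $\xi$ determines $n$. So the intervals $I(n,e)$ are pairwise disjoint. The $(n,j)$-th term of~\eqref{eq:gamma} is supported in $I(n,j-1)$. Since $B\geq A+2$ and $n\geq4$, we have $2^{1-Bn}\leq2^{-(A+1)n-3}$. Hence the point $t$ in~(2) lies in $I(n,e)$, and $\zeta(2^{(A+1)n}(2^et-F_n))=1$. This proves~(2).
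\end{proof}

A \emph{signal} in $\ii\in\cI^{\mathbb N}$ is an occurrence of a block $\zero*^n$, with $n\geq n_0$, which is immediately followed by a digit. Distinct signals do not overlap. A signal \emph{ends at level $k$} if the prefix of $\ii$ which ends with its last star has level $k$. For $v=v_1\dots v_t$ and $n\geq n_0$, let
\[
\omega_n(v)\coloneqq\sum_{j}2^{-Bn-q\,\tau(v_j\dots v_t)}\,v_j,
\]
where the sum runs over those $j$ for which $v_j$ is a digit and $\tau(v_j\dots v_t)\leq m_n$. The levels $\tau(v_j\dots v_t)$ are distinct integers in $[1,\tau(v)]$, so $\omega_n(v)\in[0,2^{-Bn}]^D$.

\begin{lemma}\label{lem:structure}
If $\ii$ contains no signal, then $y(\ii)=0$. If $\ii=v\zero*^n\jj$, where $\zero*^n$ is the first signal of $\ii$, then
\begin{equation}\label{eq:structure}
y(\ii)=b_v\big(F_n\ee+\omega_n(v)+2^{-1-Rn}y(\jj)\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\ii$ contains no signal. Then neither does its shift $\sigma\ii$. By Lemma~\ref{lem:values}(1) and~\eqref{eq:small}, we have $\|y(\ii)\|_\infty\leq\frac34\|y(\sigma\ii)\|_\infty$. Iterating gives $y(\ii)=0$.

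We prove~\eqref{eq:structure} by induction on the length of $v$. If $v$ is empty, it follows from $y(*^n\jj)=2^{-Rn}y(\jj)$ and Lemma~\ref{lem:values}(1). Now let $v=iw$ with $i\in\cI$, and put $\ii'\coloneqq w\z\kern0pt\zero*^n\jj$ and $e\coloneqq\tau(w)$. Assume that~\eqref{eq:structure} holds for $\ii'$.

If $i=*$, then $y(\ii)=b_iy(\ii')$ and $\omega_n(v)=\omega_n(w)$, as required. The same is true if $i=\zero$, because $\ii$ does not start with a signal and so $\beta(x(\ii'))=0$. Let $i=p$ be a non-zero digit. The induction hypothesis gives
\[
0\leq2^ey_1(\ii')-F_n\leq2^{-Bn}+2^{-1-Rn}\leq2^{1-Bn}.
\]
By Lemma~\ref{lem:values}(2), the vector $\gamma(y_1(\ii'))p$ equals $b_v2^{-Bn-q\tau(v)}p$ if $\tau(v)=e+1\leq m_n$, and it is zero otherwise. In both cases it equals $b_v(\omega_n(v)-\omega_n(w))$. This completes the induction.
\end{proof}

For $n\geq n_0$ and $e\geq0$, define the grid
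\[
E_{n,e}\coloneqq2^{-e}\bigg\{F_n\ee+\sum_{j=1}^{\min\{e,m_n\}}2^{-Bn-qj}p_j:\ p_j\in\cD\bigg\}\subset[0,2^{-e-n}]^D .
\]
It has at most $2^{Kn}$ points, and it contains $b_v(F_n\ee+\omega_n(v))$ whenever $\tau(v)=e$. Let $Z_0\coloneqq\{0\}$ and, for $k\geq1$, let
\[
Z_k\coloneqq\bigcup_{\substack{n\geq n_0,\ e\geq0\\ e+1+Rn\leq k}}
\big(E_{n,e}+2^{-e-1-Rn}Z_{k-e-1-Rn}\big).
\]
Induction on $k$ and the second condition in~\eqref{eq:R} show that
\begin{equation}\label{eq:Z}
\#Z_k\leq2^{\vartheta k}.
\end{equation}
Suppose that $\ii=v\jj$, where $v$ is empty or ends with the last star of a signal of $\ii$. Applying~\eqref{eq:structure} to each signal in $v$, we obtain
\begin{equation}\label{eq:completed}
y(\ii)=z(v)+b_v\,y(\jj),\quad\text{where }z(v)\in Z_{\tau(v)}\text{ depends only on }v.
\end{equation}

We can now estimate the covering numbers of $Y$. Let $\nu(k)$ be the largest factorial not exceeding $k$, with $\nu(0)\coloneqq0$.

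\begin{lemma}\label{lem:Y}
For all $k\geq0$,
\[
N_k(Y)\lesssim(k+1)^3\,\Gamma_k,\quad\text{where }
\Gamma_k\coloneqq\min\big\{2^{\theta(u)k},\ 2^{\theta(\ell)k+K\nu(k)}\big\}.
\]
\end{lemma}

\begin{proof}
We first show that $N_k(E_{n,e})\leq2^{\theta_nk}$. Let $m\coloneqq\min\{e,m_n\}$ and $S\coloneqq Bn+(q+1)m$, so that $qDm\leq\theta_nS$ by~\eqref{eq:mineq}. If $k\geq S$, then $\#E_{n,e}=2^{qDm}\leq2^{\theta_nk}$. Suppose that $k<S$. The set $E_{n,e}$ lies in a cube of side $2^{-m-Bn}$, so $N_k(E_{n,e})\leq\max\{1,2^{D(k-m-Bn)}\}$. Since $\theta_n<D$, we have
\[
D(k-m-Bn)=qDm-D(S-k)\leq\theta_nk,
\]
which gives the claim.

Let $E\coloneqq\{0\}\cup\bigcup_{n,e}E_{n,e}$. The grids with $n>k$ or $e>k$ lie in $[0,2^{-k}]^D$. Each of the other grids satisfies $N_k(E_{n,e})\leq\min\{2^{\theta_nk},2^{Kn}\}\leq\Gamma_k$. Therefore $N_k(E)\lesssim(k+1)^2\Gamma_k$.

Given $\ii$, let $v$ be the prefix which ends with the last signal ending at a level at most $k$. If there is no such signal, let $v$ be empty. Write $\ii=v\jj$ and $j\coloneqq\tau(v)\leq k$. Either $\jj$ has no signal, or its first signal ends at a level greater than $k-j$. By Lemma~\ref{lem:structure}, $y(\jj)\in E+[0,2^{j-k}]^D$. Now~\eqref{eq:completed} and~\eqref{eq:Z} give
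\[
N_k(Y)\lesssim\sum_{j=0}^k2^{\vartheta j}N_{k-j}(E)\lesssim(k+1)^3\Gamma_k .
\]
In the last step we used that $\vartheta<\theta(\ell)\leq\theta(u)$ and that $\nu$ is non-decreasing.
\end{proof}

The next lemma says that the vertical projection of a cylinder is close to a small number of scaled copies of $Y$.

\begin{lemma}\label{lem:prefix}
Fix a finite word $v$. For infinite words $\jj$ which begin with a digit, let
\[
\Delta_v(\jj)\coloneqq y(v\jj)-b_v\,y(\jj).
\]
If $\jj=w\zero*^n\jj'$, where $\zero*^n$ is the first signal of $\jj$, then $\Delta_v(\jj)$ depends only on $v$, $n$ and $\tau(w)$. The set $\Omega_v$ of all values of $\Delta_v$ satisfies $N_k(\Omega_v)\leq1+(k+1)^2$ for every $k\geq0$.
\end{lemma}

\begin{proof}
Since $\jj$ begins with a digit, the signals of $v\jj$ which begin inside $v$ also end inside $v$, and they do not depend on $\jj$. Write $v=v'v''$, where $v'$ ends with the last of these signals, or is empty if there is none. By~\eqref{eq:completed},
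\[
y(v\jj)=z(v')+b_{v'}\,y(v''\jj).
\]
The signals of $v''\jj$ are precisely those of $\jj$. If there are none, then $\Delta_v(\jj)=z(v')$. Otherwise, we apply~\eqref{eq:structure} to both $v''\jj$ and $\jj$ and obtain
\[
\Delta_v(\jj)=z(v')+b_v2^{-\tau(w)}\big(\omega_n(v''w)-\omega_n(w)\big).
\]
The difference in brackets is the part of the sum $\omega_n(v''w)$ which comes from the letters of $v''$. It depends only on $v''$, $n$ and $\tau(w)$, and it lies in $[0,2^{-Bn}]^D$. In particular, $\Delta_v(\jj)\in z(v')+[0,2^{-k}]^D$ unless both $n\leq k$ and $\tau(w)\leq k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:skew}, upper bounds}
For $k\geq1$, let $V_k$ be the set of finite words $v$ with $a_v\geq2^{-k}$, including the empty word.

\begin{lemma}\label{lem:sum}
If $s\geq h$, $0\leq\theta\leq s$ and $G(s,\theta)\leq1$, then
\[
\sum_{v\in V_k}\max\{1,2^kb_v\}^{\theta}\leq2(k+1)2^{sk}.
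\]
\end{lemma}

\begin{proof}
Every $a_i$ is less than $\frac12$, so the words in $V_k$ have length at most $k$. Summing over each length separately gives
\[
\#V_k\leq2^{hk}\sum_{v\in V_k}a_v^h\leq(k+1)2^{hk}
\]
and
\[
\sum_{v\in V_k}(2^kb_v)^\theta\leq2^{sk}\sum_{v\in V_k}a_v^{s-\theta}b_v^\theta\leq(k+1)2^{sk}.\qedhere
\]
\end{proof}

Fix $k\geq1$ and $\ii\in\cI^{\mathbb N}$. Among the prefixes of $\ii$ which belong to $V_k$ and are followed by a digit, let $v$ be the longest. Write $\ii=v\jj$, and let $p$ be the first letter of $\jj$. Either only stars follow $vp$, or the next digit follows a prefix $vp*^j$ which is not in $V_k$. Since $\varphi_*(0)=0$, in both cases
\begin{equation}\label{eq:cover}
x(\ii)\in\varphi_{vp}(0)+[0,2^{-k}]
\qquad\text{and}\qquad
y(\ii)\in\Omega_v+b_v\,y(\jj).
\end{equation}
If there is no such prefix $v$, then $x(\ii)\in[0,2^{-k}]$. We count these words together with the empty word, taking $\jj=\ii$. This adds one possible $x$-interval for the empty word and affects only the constants below.

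\subsubsection*{Box dimensions}
By~\eqref{eq:cover} and Lemma~\ref{lem:prefix},
\[
N_k(\Lambda)\lesssim k^2\sum_{v\in V_k}N_{k-\tau(v)}(Y),
\]
where $N_j(Y)=1$ for $j\leq0$. We insert each of the two bounds from Lemma~\ref{lem:Y}, and apply Lemma~\ref{lem:sum} with $(s,\theta)=(u,\theta(u))$ and $(s,\theta)=(\ell,\theta(\ell))$, respectively. This yields
\[
N_k(\Lambda)\lesssim k^6\min\big\{2^{uk},\ 2^{\ell k+K\nu(k)}\big\}.
\]
Hence $\udim\Lambda\leq u$. Along $k=(j+1)!-1$ we have $\nu(k)=j!=o(k)$, and so $\ldim\Lambda\leq\ell$.

\subsubsection*{Hausdorff dimension}
If $\ii$ has only finitely many signals, then $y(\ii)\in\bigcup_kZ_k$ by~\eqref{eq:completed} and Lemma~\ref{lem:structure}. The corresponding part of $\Lambda$ lies in countably many translates of $X\times\{0\}$, so it has Hausdorff dimension at most $h$.

Every other point of $\Lambda$ belongs to infinitely many of the sets
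\[
\Lambda_k\coloneqq\{\pi(\ii):\text{ some signal of }\ii\text{ ends at level }k\}.
\]
Let $\pi(\ii)\in\Lambda_k$ and write $\ii=v\jj$ as in~\eqref{eq:cover}. If $\tau(v)\geq k$, then $b_vy(\jj)\in[0,2^{-k}]^D$. Suppose that $\tau(v)<k$. Either $v$ is empty or $\jj$ begins with a digit, so the signal which ends at level $k$ lies entirely in $\jj$. Applying~\eqref{eq:completed} to $\jj$ gives
\[
b_v\,y(\jj)\in b_vZ_{k-\tau(v)}+[0,2^{-k}]^D.
\]
We combine this with~\eqref{eq:Z}, \eqref{eq:cover} and Lemma~\ref{lem:prefix}, and then use Lemma~\ref{lem:sum} with $(s,\theta)=(h,\vartheta)$. It follows that the number of cubes of side $2^{-k}$ needed to cover $\Lambda_k$ is
\[
\lesssim k^2\sum_{v\in V_k}\max\{1,2^kb_v\}^{\vartheta}\lesssim k^32^{hk}.
\]
For $s>h$, the series $\sum_kk^32^{(h-s)k}$ converges, and so $\mathcal H^s(\limsup_k\Lambda_k)=0$. We conclude that $\dimH\Lambda\leq h$.

\subsection{Proof of Theorem~\ref{thm:skew}, lower bounds}
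The set $\Lambda$ projects onto $X$, so $\dimH\Lambda\geq h$. For the box dimensions, we construct one separated subset of $\Lambda$ for each large $n$. Let $s\coloneqq u$ if $n$ is a factorial and $s\coloneqq\ell$ otherwise, and put $\theta\coloneqq\theta_n=\theta(s)$.

Let $m\coloneqq m_n$ and $S_n\coloneqq Bn+(q+1)m$. By~\eqref{eq:mineq} applied to $m+1$, we have $qDm\geq\theta S_n-qD$. Let $\mathcal J_n$ be the set of words
\[
\jj=p_m\dots p_1\,\zero*^n\zero\zero\zero\dots,\qquad p_1,\dots,p_m\in\cD.
\]
By Lemma~\ref{lem:structure},
\[
y(\jj)=2^{-m}\bigg(F_n\ee+\sum_{j=1}^m2^{-Bn-qj}p_j\bigg).
\]
These are $2^{qDm}\gtrsim2^{\theta S_n}$ points at mutual distance at least $2^{-S_n}$. By Lemma~\ref{lem:prefix}, the function $\Delta_v$ is constant on $\mathcal J_n$ for every finite word $v$. Therefore
\begin{equation}\label{eq:ysep}
|y(v\jj)-y(v\jj')|\geq b_v2^{-S_n}\quad\text{for distinct }\jj,\jj'\in\mathcal J_n .
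\end{equation}

We choose the prefixes $v$ from a single type class. Since $G(s,\theta)=1$, the numbers $\mu_i\coloneqq a_i^{s-\theta}b_i^\theta$ form a probability vector. Its Lyapunov exponents
\[
\chi_a\coloneqq-\sum_{i\in\cI}\mu_i\log a_i,\qquad
\chi_b\coloneqq-\sum_{i\in\cI}\mu_i\log b_i
\]
satisfy $\chi_a-\chi_b=\partial_\theta G(s,\theta)/\ln2>0$ by Lemma~\ref{lem:theta}. Put
\[
t\coloneqq\Big\lfloor\frac{S_n}{\chi_a-\chi_b}\Big\rfloor,\qquad\delta_n\coloneqq2^{-t\chi_a}.
\]
Let $\mathcal T_n$ be the set of words of length $t$ with exactly $\lfloor(t+1)\mu_*\rfloor$ stars. Every $v\in\mathcal T_n$ satisfies
\begin{equation}\label{eq:type}
a_v\approx\delta_n\qquad\text{and}\qquad b_v\approx2^{-t\chi_b}\approx2^{S_n}\delta_n.
\end{equation}
The chosen number of stars is a mode of the binomial distribution with parameters $t$ and $\mu_*$. Hence $\sum_{v\in\mathcal T_n}a_v^{s-\theta}b_v^\theta\geq(t+1)^{-1}$, and~\eqref{eq:type} gives
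\[
\#\mathcal T_n\gtrsim t^{-1}\delta_n^{-s}2^{-\theta S_n}.
\]

Consider the points $\pi(v\jj)$ with $v\in\mathcal T_n$ and $\jj\in\mathcal J_n$. Two of them with different prefixes $v$ have $x$-coordinates at distance $\gtrsim\delta_n$, because $\{\varphi_i\}$ is strongly separated. Two of them with the same prefix are at distance $\gtrsim\delta_n$ by~\eqref{eq:ysep} and~\eqref{eq:type}. So, for some constant $c>0$, the set $\Lambda$ contains a $c\delta_n$-separated subset of cardinality
\[
\#\mathcal T_n\cdot\#\mathcal J_n\gtrsim\frac{\delta_n^{-s}}{\log(1/\delta_n)}.
\]

Letting $n$ run through the factorials gives $\udim\Lambda\geq u$. For the remaining $n$, it follows from~\eqref{eq:mn} that $\log(1/\delta_n)=c'n+O(1)$ with a constant $c'>0$. Large factorials are not consecutive integers, so every small scale is comparable to $\delta_n$ for some non-factorial $n$. This gives $\ldim\Lambda\geq\ell$ and completes the proof of Theorem~\ref{thm:skew}.\qed

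\section{Proof of Proposition~\ref{prop:necessary}}\label{sec:proofnec}

The proof concatenates covers by dynamical balls, as in Bowen's work~\cite{Bowen73}, and then estimates their volume. Let
\[
L_n(z)\coloneqq\prod_{j=0}^{n-1}\|D_{T^jz}T\|,\qquad J_n(z)\coloneqq|\det D_zT^n|.
\]
Fix $\lambda\in(1,\lambda_0)$, and put $L\coloneqq\max_{z\in\Lambda}\|D_zT\|$ and $\kappa\coloneqq\log\lambda/\log L\in(0,1)$. All singular values of $DT$ on $\Lambda$ lie in $[\lambda,L]$. Hence, for $z\in\Lambda$,
\begin{equation}\label{eq:LJ}
\lambda^n\geq L_n(z)^\kappa
\qquad\text{and}\qquad
J_n(z)\geq L_n(z)\lambda^{(d-1)n}\geq L_n(z)^{1+\kappa(d-1)}.
\end{equation}

Let $B_n(z,\rho)$ be the set of points $z'$ with $\operatorname{dist}(T^jz',T^jz)<\rho$ for $0\leq j\leq n$. Fix $\rho>0$ small. For $z\in\Lambda$ and $\rho'\leq3\rho$, the set $B_n(z,\rho')$ is the image of the ball $B(T^nz,\rho')$ under an inverse branch of $T^n$, and each of the $n$ steps contracts by a factor $\lambda^{-1}$ or better. Since $DT$ is H\"older continuous, the usual bounded distortion estimate applies. There is $C\geq1$ such that $L_n$ and $J_n$ vary by at most a factor $C$ on $B_n(z,3\rho)$ and, for all $\rho'\in[\rho/2,3\rho]$,
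\begin{equation}\label{eq:balls}
B\Big(z,\frac1{CL_n(z)}\Big)\subseteq B_n(z,\rho')\subseteq B(z,C\lambda^{-n}),
\qquad
\vol B_n(z,\rho')\approx\frac1{J_n(z)}.
\end{equation}
In particular,
\begin{equation}\label{eq:nbhd}
B_n(z,3\rho)\text{ contains the }\frac1{C^2L_n(z)}\text{-neighbourhood of }\Lambda\cap B_n(z,2\rho).
\end{equation}

Suppose that finitely many sets $B_{n_i}(z_i,\rho)$, with $z_i\in\Lambda$ and $n_i\geq1$, cover $\Lambda$. To each $z\in\Lambda$ we assign an itinerary $i_1,i_2,\dots$ by requiring that $z\in B_{n_{i_1}}(z_{i_1},\rho)$, that $T^{n_{i_1}}z\in B_{n_{i_2}}(z_{i_2},\rho)$, and so on. Let $n=n_{i_1}+\dots+n_{i_k}$. All points whose itinerary begins with the string $i_1,\dots,i_k$ lie in $B_n(z,2\rho)$, and
\begin{equation}\label{eq:strings}
\frac1{L_n(z)}\leq\prod_{j=1}^k\frac{C}{L_{n_{i_j}}(z_{i_j})},
\qquad
\frac1{J_n(z)}\leq\prod_{j=1}^k\frac{C}{J_{n_{i_j}}(z_{i_j})}.
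\end{equation}

\begin{proof}[Proof of (1)]
Let $s>\dimH\Lambda$. Cover $\Lambda$ by finitely many balls $B(z_i,r_i)$, with $z_i\in\Lambda$, such that $\sum_ir_i^s$ is small. Let $n_i$ be the largest $n$ with $r_i\leq(CL_n(z_i))^{-1}$. Then the sets $B_{n_i}(z_i,\rho)$ cover $\Lambda$, and $w_i\coloneqq C/L_{n_i}(z_i)\leq C^2Lr_i$. We may therefore assume that all $n_i\geq1$ and that $\sum_iw_i^s\leq\frac12$. From now on, constants may depend on this cover.

Given $0<\delta<1$, stop the itinerary of each $z\in\Lambda$ at the first string for which $L_n(z)\geq\delta^{-1}$. Then $L_n(z)\approx\delta^{-1}$, and $w_{i_1}\cdots w_{i_k}\gtrsim\delta$ by~\eqref{eq:strings}. The sum of $(w_{i_1}\cdots w_{i_k})^s$ over all non-empty strings is at most $1$, so only $\lesssim\delta^{-s}$ strings occur. Choosing one point for each of them, we cover $\Lambda$ by $\lesssim\delta^{-s}$ sets $B_n(z,2\rho)$ with $L_n(z)\approx\delta^{-1}$.

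By~\eqref{eq:LJ} and~\eqref{eq:balls}, these sets have diameter $\lesssim\delta^\kappa$. This gives $\udim\Lambda\leq s/\kappa$. By~\eqref{eq:LJ}, \eqref{eq:balls} and~\eqref{eq:nbhd}, there is $c>0$ such that the $c\delta$-neighbourhood of $\Lambda$ has volume $\lesssim\delta^{1+\kappa(d-1)-s}$. This gives
\[
\udim\Lambda\leq d-\big(1+\kappa(d-1)-s\big)=s+(1-\kappa)(d-1).
\]
Now let $s$ decrease to $\dimH\Lambda$.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that $\vol\Lambda=0$. For a given $n$, choose a maximal set $\{z_i\}\subseteq\Lambda$ with $z_i\notin B_n(z_j,\rho)$ for $i\neq j$. The sets $B_n(z_i,\rho)$ cover $\Lambda$. The sets $B_n(z_i,\rho/2)$ are disjoint and lie in the $C\lambda^{-n}$-neighbourhood of $\Lambda$, whose volume tends to zero as $n\to\infty$. By~\eqref{eq:balls}, we can fix $n$ such that $\sum_iC/J_n(z_i)\leq\frac12$.

Using the strings of length $k$ and~\eqref{eq:strings}, we cover $\Lambda$ by sets $B_{kn}(z,2\rho)$ with $\sum_z1/J_{kn}(z)\leq2^{-k}$. By~\eqref{eq:balls} and~\eqref{eq:nbhd}, the $C^{-2}L^{-kn}$-neighbourhood of $\Lambda$ has volume $\lesssim2^{-k}$. Hence $\udim\Lambda\leq d-1/(n\log L)<d$.
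\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:horseshoe}}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda$ be a $C^r$ repeller with $\Dim\Lambda=(h,\ell,u)$. By Proposition~\ref{prop:necessary}, we have $u<h+d-1$, while $h=0$ forces $u=0$, and $u=d$ forces $h=d$. So the triple is one of those listed.

For the converse, we may increase $r$ and assume that it is an integer with $r\geq2$. A repelling fixed point realises $(0,0,0)$, and the doubling map of the $d$-dimensional torus realises $(d,d,d)$. If~\eqref{eq:region} holds and $h<1$, then Theorem~\ref{thm:skew} and Section~\ref{sec:repellers} give the required repeller.

Finally, let~\eqref{eq:region} hold with $h\geq1$. Since $u<d$, there is $h_1\in(0,1)$ with $u<h_1+d-1$. Theorem~\ref{thm:skew} gives a repeller $\Lambda'$ with $\Dim\Lambda'=(h_1,\ell,u)$. Take a cube far away from $\Lambda'$. Let $\Lambda''$ be generated by the $2^d$ homotheties of ratio $2^{-d/h}<\frac12$ which fix its vertices. Then $\Lambda''$ is a repeller with $\dimH\Lambda''=h$ and $N_k(\Lambda'')\approx2^{hk}$. The two expanding maps have disjoint domains, so $\Lambda\coloneqq\Lambda'\cup\Lambda''$ is a repeller. Its Hausdorff dimension is $h$, and
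\[
N_k(\Lambda)\approx N_k(\Lambda')+2^{hk}.
\]
As $h\leq\ell$, it follows that $\Dim\Lambda=(h,\ell,u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horseshoe}]
Apply Theorem~\ref{thm:skew} with $d=2$ and any $0<h<\ell<u<1$. This gives the planar repeller $\Lambda$. Let $W$ be as in Section~\ref{sec:repellers}. Choose similarities $\psi_i$, $i\in\cI$, of the line such that the intervals $\psi_i([0,1])$ are disjoint subsets of $(0,1)$. Let $Q$ be their attractor and let $s$ be its dimension. The formula
\[
H(z,t)\coloneqq\big(f_i(z),\psi_i^{-1}(t)\big)\quad\text{for }(z,t)\in W\times\psi_i((0,1))
\]
defines a $C^r$ diffeomorphism between open subsets of $\R^3$. The set of points whose whole two-sided orbit is defined is $\Lambda\times Q$, and on this set $H$ is conjugate to the full shift. The splitting $\R^2\oplus\R$ is invariant, with the first factor uniformly contracted and the second uniformly expanded. Thus $\Lambda\times Q$ is a horseshoe.

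We have $N_k(\Lambda\times Q)\approx2^{sk}N_k(\Lambda)$. Since $\dimH Q=\udim Q=s$, the product formula~\cite[Chapter~7]{FalconerBook} gives $\dimH(\Lambda\times Q)=h+s$. Therefore $\Dim(\Lambda\times Q)=(h+s,\ell+s,u+s)$.
\end{proof}

\end{document}
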